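\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bh}{\widehat\beta}
\newcommand{\bt}{\widetilde\beta}
\newcommand{\sh}{\widehat\sigma}
\newcommand{\Err}{\mathrm{Err}_n}
\newcommand{\strict}{\mathrm{strict}}
\newcommand{\CIcf}{\mathrm{CI}^{\mathrm{cf}}}
\newcommand{\CIopt}{\mathrm{CI}^{\mathrm{opt}}}

\title{How exact can a valid interval be?\\
The optimal coverage error of efficient confidence intervals\\ in linear regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the coverage of a non-asymptotically valid and efficient confidence interval for a regression coefficient can approach its nominal level, uniformly over a class defined by moments only. Derumigny, Girard and Guyonvarch obtained rates between $n^{-2/11}$ and $n^{-1/5}$. We show that the optimal rate under their fourth-moment conditions is $n^{-2}$, and that it is $n^{2-q}$ under $q$ moments, for every real $q>2$. The upper bound allows discrete data, heteroskedasticity and misspecification. The lower bound applies to all efficient intervals, randomized or not. If the asymptotic variance is not bounded away from zero and there are at least two regressors, the attainable rates are exactly those slower than $n^{2-q}$. The optimal interval is a theoretical benchmark. We also give a closed-form interval, with numerical constants, whose error is $O(n^{-1/2})$ under four moments.

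\medskip
\noindent\textbf{Keywords}: coverage error; minimax rate; finite-sample validity; linear projection.

\noindent\textbf{MSC Classification}: 62G15; 62J05; 62C20.
\end{abstract}

\section{Introduction}

One would like a confidence interval never to undercover, to overcover very little, and to be as short as the usual normal interval in large samples. Derumigny, Girard and Guyonvarch \cite{DGG} showed that these goals are compatible for a linear combination $u'\beta_0$ of $p$ regression coefficients. Their interval is efficient and NAVAE, that is, non-asymptotically valid and uniformly asymptotically exact. Their main quantitative result \cite[Theorem 4.7 and Proposition 4.8]{DGG} bounds its worst-case excess coverage by a multiple of $n^{-2/11}$ under fourth-moment conditions, and of $n^{-1/5}$ if the regressors have enough further moments.

This paper finds the best possible rate. Below, $\Theta_q(K)$ is a class defined by bounds on $q$-th moments, and $\Theta_q^\strict(K)$ adds a lower bound on the asymptotic variance. Both are defined in Section~\ref{sec:notation}.

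\begin{thm}\label{thm:main}
Let $q>2$ and $\alpha\in(0,1)$, and let $K$ be large enough in terms of $p$ and $q$.
\begin{itemize}
\item[(i)] Over $\Theta_q^\strict(K)$, there is a non-asymptotically valid and efficient interval with coverage error $O(n^{2-q})$. No efficient interval has coverage error $o(n^{2-q})$.
\item[(ii)] Let $p\geq2$ and $r_n>0$. Over $\Theta_q(K)$, a non-asymptotically valid and efficient interval with coverage error $O(r_n)$ exists if and only if $n^{q-2}r_n\to\infty$.
\end{itemize}
\end{thm}

The setting of \cite{DGG} is $q=4$, so their rates become $n^{-2}$. Part (ii) covers their larger class, on which they prove validity but not uniform exactness. Taking $X=1$ gives the case of an expectation.

The optimal interval is not of closed form. We therefore also give a simple interval with error $O(n^{-1/2})$ that meets all five criteria of \cite{DGG}: validity, uniform exactness, efficiency, arbitrary heteroskedasticity and a closed form.

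\medskip

For an expectation, valid and efficient intervals go back to Romano and Wolf \cite{RW} for bounded data. Ramdas and Martinez-Taboada \cite{RM} recently obtained them under a bound on any moment of order above two. These works concern validity and width. Worst-case coverage error was studied by Hall and Jing \cite{HJ}, for the normal approximation under three moments and for an Edgeworth correction under four moments and smoothness, and by Calonico, Cattaneo and Farrell \cite{CCF} for local polynomial regression. Hall's symmetric bootstrap interval \cite{Hall} has error $O(n^{-2})$, but at a fixed distribution, under Cram\'er's condition and higher moments, and without finite-sample validity.

In regression, the available uniform rates come from Berry--Esseen bounds for the sandwich $t$-statistic. The bounds of \cite{KRW,CKR} are designed for growing dimension and give $n^{-1/3}$, up to logarithms, for fixed $p$. For a simple regression, Dedecker, Taupin and Tocquet \cite{DTT} obtain $n^{-1/2}\ln n$ when $X$ and $Y$ have twelve moments, and indicate $n^{-1/3}\ln n$ when they have eight. Eight moments suffice for our case $q=4$. We know of no earlier result giving the rate $n^{2-q}$, even for an expectation.

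\medskip

Several of our tools are borrowed. The closed-form interval rests on an inequality of Chen and Shao \cite{CS}. The optimal interval uses the Poisson product estimator of an exponential (see \cite{BPRF}), the replacement of a signed kernel by its positive part (see \cite{LBP}), a bias correction in the spirit of higher-order influence functions \cite{RLTV}, a majority-vote pilot \cite{HS}, and von Neumann's extraction of fair bits \cite{vN}. A pilot variance budget that is spent by observed squares also appears in \cite{RM}. That bias affects two-sided coverage only at second order is well known and is exploited in \cite{HulC}. The lower bounds use rare contamination, as in \cite{BS}.

\medskip

Section~\ref{sec:notation} fixes the model and the criteria. Section~\ref{sec:cf} presents the closed-form interval, and Section~\ref{sec:opt} the optimal interval and the lower bounds. Section~\ref{sec:practice} discusses limitations. Proofs are in Appendices~\ref{app:cf} to~\ref{app:lemmas}.

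\section{Notation and quality measures for confidence intervals}\label{sec:notation}

\subsection{Notation and model}

We write $\Phi$ and $\varphi$ for the standard normal distribution function and density, and $z_\gamma:=\Phi^{-1}(1-\gamma)$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $\|\cdot\|_{\mathrm F}$ the Frobenius norm.

We observe $n$ i.i.d.\ copies of $(X,Y)\in\R^p\times\R$ with
\[
Y=X'\beta_0+\eps,\qquad \E[X\eps]=0 .
\]
Let $\Theta$ be the set of $\theta=(\beta_0,P_{X,\eps})$ for which $\Sigma:=\E[XX']$ and $\E[XX'\eps^2]$ are finite and positive definite. Fix $u\neq0$ and $\alpha\in(0,1)$, and put
\[
\widetilde X:=\Sigma^{-1/2}X,\qquad \xi:=u'\Sigma^{-1}X\eps,\qquad \sigma^2:=\E[\xi^2],\qquad \bar\sigma^2:=\frac{\sigma^2}{u'\Sigma^{-1}u}.
\]
Let $S:=n^{-1}\sum_iX_iX_i'$. When $S$ is invertible, $\bh$ is the OLS estimator and
\[
\sh^2:=n^{-1}\sum_i(u'S^{-1}X_i)^2(Y_i-X_i'\bh)^2
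\]
is the sandwich estimator of $\sigma^2$.

\begin{hyp}[Moment bounds]
For $q>2$ and $K\geq1$, $\Theta_q(K)$ is the set of $\theta\in\Theta$ such that
\[
\E\|\widetilde X\|^q\leq K,\qquad \E\|\widetilde X\eps\|^q\leq K,\qquad \E|\xi|^q\leq K\sigma^q .
\]
The subset on which also $\bar\sigma\geq1/K$ is denoted by $\Theta_q^\strict(K)$.
\end{hyp}

In \cite{DGG}, validity is proved on a class $\Theta_{\mathrm{EE}}$ and rates on a subclass $\Theta_{\mathrm{EE}}^\strict$. Since $\E\|\widetilde X\widetilde X'-\Id\|_{\mathrm F}^2=\E\|\widetilde X\|^4-p$, we have $\Theta_{\mathrm{EE}}\subset\Theta_4(K)$ for $K=\max(K_{\mathrm{reg}}+p,K_\eps,K_\xi)$, in their notation. Since $\bar\sigma^2\geq\lambda_{\min}(\E[XX'\eps^2])/\E\|X\|^2$, we also have $\Theta_{\mathrm{EE}}^\strict\subset\Theta_4^\strict(K)$ for $K$ large enough.

\subsection{Quality measures}

A sequence of intervals $\mathrm{CI}_n$ is \emph{non-asymptotically valid} over $\Theta'\subset\Theta$ if $\Prob_\theta(u'\beta_0\in\mathrm{CI}_n)\geq1-\alpha$ for all $n$ and all $\theta\in\Theta'$. Its \emph{coverage error} is
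\[
\Err(\Theta'):=\sup_{\theta\in\Theta'}\big|\Prob_\theta(u'\beta_0\in\mathrm{CI}_n)-(1-\alpha)\big| .
\]
Following \cite{RW,DGG}, it is \emph{efficient} at $\theta$ if its endpoints are $u'\bh\pm z_{\alpha/2}\sigma/\sqrt n+o_{P_\theta}(n^{-1/2})$. It is efficient over $\Theta'$ if this holds at every $\theta\in\Theta'$. Some such requirement is needed, since reporting $\R$ with probability $1-\alpha$ and the empty set otherwise has no coverage error.

\begin{rem}
The bound on $\E|\xi|^q/\sigma^q$ cannot simply be dropped. Let $X=1$ and $Y\sim\mathrm{Bernoulli}(t)$. A non-randomized confidence set has coverage at least $(1-t)^n$ or at most $1-(1-t)^n$, according to whether it contains $t$ at the all-zero sample. Letting $t\to0$ shows that its coverage error is at least $\min(\alpha,1-\alpha)$ for every $n$. This also proves the conjecture stated after Corollary 2.5 of \cite{DGG}.
\end{rem}

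\section{A closed-form NAVAE confidence interval}\label{sec:cf}

Put $\bar z:=z_{\alpha/4}$ and
\[
\delta_n:=(12.2+4\bar z)\sqrt{\frac Kn}+\frac{4K}n,\qquad
c_n:=\frac{32(1+2\bar z)K}{\varphi(\bar z+1)\sqrt n}.
\]
If $\delta_n\leq\alpha/2$ and $S$ is invertible, define
\[
\CIcf_n:=\Big[u'\bh\pm\frac1{\sqrt n}\Big(z_{(\alpha-\delta_n)/2}\,\sh+c_n\sqrt{u'S^{-1}u}\Big)\Big].
\]
Otherwise set $\CIcf_n:=\R$. There is no tuning parameter.

\begin{thm}\label{thm:cf}
For every $n\geq1$ and $\theta\in\Theta_4(K)$,
\[
1-\alpha\leq\Prob_\theta(u'\beta_0\in\CIcf_n)\leq1-\alpha+2\delta_n+2c_n/\bar\sigma .
\]
In particular, the coverage error over $\Theta_4^\strict(K)$ is $O(n^{-1/2})$. The interval is efficient at every $\theta\in\Theta$ with $\E\|X\|^4<\infty$.
\end{thm}

The gain over \cite{DGG} comes from bounding the linearization and variance errors in expectation, rather than on an event of high probability.

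\section{NAVAE confidence intervals with optimal coverage error}\label{sec:opt}

\subsection{Intuitions}

For a finite family $y=(y_j)$ of real numbers, define the signed density
\begin{equation}\label{eq:kernel}
f_y:=\prod_j\Big(1-y_j\frac{d}{dx}\Big)\varphi,\qquad\text{so that}\qquad
\int e^{\zeta x}f_y(x)\,dx=e^{\zeta^2/2}\prod_j(1+\zeta y_j),\quad\zeta\in\mathbb C .
\end{equation}
If the $y_j$ form a Poisson process with $\E\sum_jy_j=h$, then $\E\prod_j(1+\zeta y_j)=e^{\zeta h}$. Thus $f_y$ is an unbiased estimator of the $\mathcal N(h,1)$ density, however skewed or discrete the $y_j$ are. If the $y_j$ are small and $\sum_jy_j^2$ is slightly below one, the negative part of $f_y$ is negligible and $f_y$ concentrates near $\sum_jy_j$. A draw from it is then an efficient estimator that is almost exactly Gaussian.

To make the $y_j$ small, we must remove observations of size nearly $\sqrt n$ or more. This causes a bias of $d$ standard errors, where $|d|$ is at most
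\[
\kappa_n:=n^{1-q/2}
\]
times a power of $\ln n$. A symmetric interval loses a multiple of $d^2$ in coverage. To eliminate the logarithms, we adjust the interval in the rare samples from which one or two observations were removed. The adjustment completes the square $d^2$ to $(d-d')^2$, where $d'$ is the part of the bias that can be estimated.

\subsection{Formal definition}\label{ssec:def}

Let
\[
L:=1+\lfloor\ln^2n\rfloor,\quad m:=\lfloor n/L^5\rfloor,\quad M:=\sqrt n/L^{20},\quad r:=e^{-\sqrt{\ln n}},\quad k:=\lfloor(n-(L+2)m)/4\rfloor .
\]
Choose $\eta_n\in[1/L,1]$ with $\eta_n\to0$, and constants $C_*\geq0$ and $n_*\geq1$. Split the data into a seed sample of size $2m$, a pilot sample of size $Lm$ and a main sample of size $4k$. We set $\CIopt_n:=\R$ if $n<n_*$, if $m<1$ or $k<2$, or if one of the steps below cannot be carried out.

\paragraph{Seed.}
Group the seed sample into $m$ pairs. Each pair of distinct observations gives one bit, recording which of the two comes first in lexicographic order. Use the first $4L$ bits to select four numbers $U_1,\dots,U_4$ in $\{(j+\frac12)2^{-L}:0\leq j<2^L\}$. No external randomization is used.

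\paragraph{Pilot.}
Compute $(S_j,\bh_j,\sh_j)$ on each of $L$ blocks of size $m$. Say that block $l$ \emph{agrees} with block $j$ if $S_j$ and $S_l$ are invertible and
\[
\|S_j^{-1/2}S_lS_j^{-1/2}-\Id\|\leq r,\quad
\|S_j^{1/2}(\bh_l-\bh_j)\|\leq\frac L{\sqrt m},\quad
|\sh_l-\sh_j|\leq r\sqrt{u'S_j^{-1}u}.
\]
Take the first $j$ with which more than $L/2$ blocks agree, and set
\[
A:=S_j^{-1},\qquad\bt:=\bh_j,\qquad s:=\sh_j+\eta_n\sqrt{u'Au},\qquad
a:=\alpha-C_*\kappa_n^2\,(u'Au/s^2)^{q/2}.
\]
We require $a\geq\alpha/2$.

\paragraph{Screening.}
An observation of the main sample is an \emph{inlier} if
\[
\sqrt{X'AX}\,\max(1,|Y-X'\bt|)\leq M,
\]
and an \emph{outlier} otherwise. Let $N$ be the number of outliers, and write $g:=X(Y-X'\bt)$.

\paragraph{The estimator $T_\ell$, computed from $\ell\in\{k,4k\}$ inliers.}
Put $\nu:=\ell(1-L^{-2})$. Let $J$ be the $U_1$-quantile of the Poisson$(\nu)$ law and $J'$ the $U_2$-quantile of the Poisson$(1)$ law. We require $J+J'(L+1)m\leq\ell$. Form a family $y$ with two kinds of points.
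\begin{itemize}
\item Each of the first $J$ inliers gives the point $\sqrt\ell\,u'Ag_i/(\nu s)$.
\item Each of $J'$ further disjoint groups of inliers, made of blocks $0,\dots,L$ of size $m$, gives the point $\sqrt\ell\,u'(v_1+\dots+v_L)/s$. Here $v_0$ is the mean of $Ag$ over block $0$, and $v_l:=(\Id-AS_{(l)})v_{l-1}$, where $S_{(l)}$ is the mean of $XX'$ over block $l$.
\end{itemize}
Let $G$ be the $U_3$-quantile of the density $f_y^+/\int f_y^+$, and set $T_\ell:=u'\bt+sG/\sqrt\ell$.

\paragraph{The interval.}
Define the positive numbers
\[
\chi:=z_{a/2}\varphi(z_{a/2}),\qquad\chi_1:=\varphi(z_{3a/4})-\varphi(z_{a/4}),\qquad
w_{\max}:=\min\bigg\{\frac{\chi_1}{4\chi},\sqrt{\frac{\min(a,1-a)}{4\chi}}\bigg\}.
\]
If $N\in\{1,2\}$, split the first $3k$ inliers into parts $0,1,2$ of size $k$, and compute $T_k$ from part~$0$. For $j\leq N$, let $\check\beta_j$ be $\bt$ plus the mean of $Ag$ over part $j$. With $(X^{(j)},Y^{(j)})$ the $j$-th outlier, let $w_j$ be the projection on $[-w_{\max},w_{\max}]$ of
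\[
w_j^\circ:=\frac{u'AX^{(j)}\,(Y^{(j)}-X^{(j)\prime}\check\beta_j)}{s\sqrt{4k}} .
\]
Finally,
\[
\CIopt_n:=\begin{cases}
\big[T_{4k}\pm z_{a/2}\,s/\sqrt{4k}\big]&\text{if }N=0,\\
T_k+[-z_{3a/4},\,z_{a/4}]\,s/\sqrt k&\text{if }N=1\text{ and }U_4\leq\frac12+2\chi w_1/\chi_1,\\
T_k+[-z_{a/4},\,z_{3a/4}]\,s/\sqrt k&\text{if }N=1\text{ and }U_4>\frac12+2\chi w_1/\chi_1,\\
\big[T_k\pm z_{a/2+\chi w_1w_2}\,s/\sqrt k\big]&\text{if }N=2,\\
\R&\text{if }N\geq3 .
\end{cases}
\]

\subsection{Properties and optimality}

\begin{thm}\label{thm:upper}
Let $q>2$ and $K\geq1$. There are $C_*$, $n_*$ and $C$, depending only on $(\alpha,p,q,K)$, such that for every $n\geq1$ and $\theta\in\Theta_q(K)$,
\[
1-\alpha\leq\Prob_\theta(u'\beta_0\in\CIopt_n)\leq1-\alpha+\frac{C\,n^{2-q}}{(\bar\sigma+\eta_n)^q}.
\]
Moreover, $\CIopt_n$ is efficient over $\Theta_q(K)$.
\end{thm}

\begin{rem}
With $C_*=0$ and $n_*=1$, the construction uses neither $q$ nor $K$. Validity is then no longer guaranteed, but the proof shows that the coverage stays within $Cn^{2-q}(\bar\sigma+\eta_n)^{-q}$ of $1-\alpha$. So one interval attains the optimal rate for all $q>2$ at once.
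\end{rem}

For the lower bound, let $\theta_0$ have $\beta_0=0$, $\E\|X\|^q<\infty$ and an error $\eps\sim\mathcal N(0,\varsigma^2)$ independent of $X$. For $\iota>0$, let $\mathcal V(\theta_0,\iota)\subset\Theta$ be the set of parameters obtained by replacing $\eps$ with $\eps+e$, where $\E[e\mid X]=0$ and $\E[|e|^q\mid X]\leq\iota^q$.

\begin{thm}\label{thm:lower}
Let $q>2$. The following statements hold for randomized intervals as well.
\begin{itemize}
\item[(i)] For every $\iota>0$, there is $c>0$ such that every interval that is efficient at $\theta_0$ satisfies
\[
\liminf_{n\to\infty}n^{q-2}\,\Err(\mathcal V(\theta_0,\iota))\geq c .
\]
\item[(ii)] Let $p\geq2$. There is $K_0(p,q)$ such that, for $K\geq K_0$, every interval that is efficient over $\Theta_q(K)$ satisfies $n^{q-2}\,\Err(\Theta_q(K))\to\infty$.
\end{itemize}
\end{thm}

Theorem~\ref{thm:main} follows. For its part (i), note that $\mathcal V(\theta_0,\iota)\subset\Theta_q^\strict(K)$ when $X\sim\mathcal N(0,\Id)$, $\varsigma=1$, $\iota$ is small and $K$ is large. For its part (ii), take $\eta_n=\min\{1,\max(1/L,(n^{q-2}r_n)^{-1/q})\}$.

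Similarly, suppose that $\Theta_{\mathrm{EE}}^\strict$ contains some $\theta_0$ as above at which the constraints involving $\eps$ are strict. Then it contains $\mathcal V(\theta_0,\iota)$ for $q=4$ and small $\iota$. Hence $n^{-2}$ is optimal on the class of \cite{DGG} itself, even if the regressors are bounded and $\E[\eps\mid X]=0$.

\section{Practical considerations}\label{sec:practice}

Our results concern rates. The interval $\CIopt_n$ depends on the order of the observations, and we have not computed $C_*$ and $n_*$. Its tuning was chosen to shorten the proofs and makes $n_*$ far too large for applications. The interval $\CIcf_n$ is fully explicit, but for $\alpha=0.1$ and $K=9$ it differs from $\R$ only from about $n=1.5\times10^6$. The interval of \cite{DGG} is informative from a few thousand observations in their simulations. We do not know how to combine the optimal rate with constants of that size.

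\appendix

\section{Proof of results in Section~\ref{sec:cf}}\label{app:cf}

Consider the map $(X,u)\mapsto(QX,cQu)$, with $Q$ invertible and $c>0$. It preserves our classes and $\bar\sigma$, and it multiplies the target and both intervals by $c$. (It may change the seed bits, but not their law.) In the proofs of Theorems~\ref{thm:cf} and~\ref{thm:upper} we may therefore assume that $\Sigma=\Id$ and $\|u\|=1$. Then $\bar\sigma=\sigma\leq K$. Put
\begin{gather*}
W:=\frac1{\sigma\sqrt n}\sum_i\xi_i,\qquad
B:=\Big|\frac1n\sum_i\Big(\frac{\xi_i^2}{\sigma^2}-1\Big)\Big|,\qquad
D:=\Big\|\frac1n\sum_i(X_iX_i'-\Id)\Big\|_{\mathrm F},\\
F^2:=D^2+\frac1{n^2}\sum_i\|X_i\|^4,\qquad
H^2:=\Big\|\frac1{\sqrt n}\sum_iX_i\eps_i\Big\|^2+\frac1n\sum_i\|X_i\eps_i\|^2 .
\end{gather*}

\begin{lemma}\label{lem:lin}
If $D\leq1/2$, then
\[
\sqrt n\|\bh-\beta_0\|\leq2H,\qquad|\sqrt n\,u'(\bh-\beta_0)-\sigma W|\leq2FH,\qquad|\sh-\sigma|\leq\sigma B+4FH .
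\]
\end{lemma}

\begin{proof}
We have $\|S^{-1}\|\leq2$ and $\|S^{-1}-\Id\|\leq2D$, which gives the first two bounds. Next,
\[
u'S^{-1}X_i(Y_i-X_i'\bh)-\xi_i=u'(S^{-1}-\Id)X_i\eps_i-u'S^{-1}X_iX_i'(\bh-\beta_0).
\]
The empirical $L^2$ norm of the right side is at most
\[
2D\Big(\frac1n\sum_i\|X_i\eps_i\|^2\Big)^{1/2}+4\Big(\frac1{n^2}\sum_i\|X_i\|^4\Big)^{1/2}\Big\|\frac1{\sqrt n}\sum_iX_i\eps_i\Big\|\leq4FH .
\]
Finally, $|(n^{-1}\sum_i\xi_i^2)^{1/2}-\sigma|\leq\sigma B$.
\end{proof}

\begin{lemma}\label{lem:CS}
Let $\theta\in\Theta_4(K)$, $b,x\geq0$ and $\Delta:=\bar zB+bFH$. With $e(b):=(12.2+4\bar z)\sqrt{K/n}+16bK/\sqrt n$,
\[
\Prob(|W|+\Delta>x)\leq2\Phi(-x)+e(b),\qquad\Prob(|W|-\Delta>x)\geq2\Phi(-x)-e(b).
\]
\end{lemma}

\begin{proof}
We use \cite[Theorem 2.1]{CS} in the following form. Let $W=\sum_iW_i$ have unit variance, where $W_i$ is a centered function of the $i$-th of $n$ independent observations. If $\Delta$ is a statistic and $\Delta_i$ is a function of the observations other than the $i$-th, then
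\begin{equation}\label{eq:CS}
\sup_x|\Prob(W+\Delta\leq x)-\Phi(x)|\leq6.1\sum_i\E|W_i|^3+\E|W\Delta|+\sum_i\E|W_i(\Delta-\Delta_i)| .
\end{equation}
Take $W_i=\xi_i/(\sigma\sqrt n)$, and define $B_i,F_i,H_i,\Delta_i$ by deleting the $i$-th term from every sum. By Cauchy--Schwarz, each of $\sum_i\E|W_i|^3$, $\E|WB|$ and $\sum_i\E|W_i(B-B_i)|$ is at most $\sqrt{K/n}$.

Direct expansion gives $\E F^2\leq2K/n$, $\E H_i^2\leq\E H^2\leq2\sqrt K$, $\E W^4\leq3K$ and $\E H^4\leq(1+\sqrt3)^2K$. By H\"older's inequality, $\E|WFH|\leq4K/\sqrt n$. Since $F$ and $H$ are Euclidean norms,
\[
|FH-F_iH_i|\leq\frac{H_i}n\big(\|X_iX_i'-\Id\|_{\mathrm F}^2+\|X_i\|^4\big)^{1/2}+F\sqrt{2/n}\,\|X_i\eps_i\| .
\]
Multiply by $|W_i|$, take expectations and sum over $i$. Each of the two terms contributes at most $2K/\sqrt n$: the first because $H_i$ is independent of observation $i$, the second by H\"older's inequality.

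The right side of \eqref{eq:CS} is thus at most $e(b)/2$, for all four choices of signs in $\pm W\pm\Delta$. The first claim follows by a union bound. The second follows because $\{W-\Delta>x\}$ and $\{-W-\Delta>x\}$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Both bounds are trivial if $\delta_n>\alpha/2$. Otherwise let $z:=z_{(\alpha-\delta_n)/2}\leq\bar z$, $b:=(2+4\bar z)/\sigma$, $x:=c_n/(2\sigma)$ and $\bar\varphi:=\varphi(\bar z+1)$. Then
\[
\Prob(D>1/2)\leq4K/n,\qquad e(0)+4K/n=\delta_n,\qquad e(b)+4K/n=\delta_n+2x\bar\varphi .
\]
On $\{D\leq1/2\}$ we have $1/2\leq\sqrt{u'S^{-1}u}\leq2$. On this event, by Lemma~\ref{lem:lin}, non-coverage implies $|W|+\Delta>z+x$, and coverage implies $|W|-\Delta\leq z+4x$.

If $x\leq1$, Lemma~\ref{lem:CS} bounds the non-coverage probability by
\[
2\Phi(-z-x)+\delta_n+2x\bar\varphi\leq2\Phi(-z)+\delta_n=\alpha .
\]
If $x>1$, Markov's inequality and $\E[FH]\leq2K/\sqrt n$ give $\Prob(bFH>x/2)\leq\bar\varphi/2$. Lemma~\ref{lem:CS} with $b=0$ then gives the bound $2\Phi(-z-\frac12)+\delta_n+\bar\varphi/2\leq\alpha$.

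The coverage probability is at most
\[
2\Phi(z+4x)-1+\delta_n+2x\bar\varphi\leq1-\alpha+2\delta_n+10\varphi(0)x\leq1-\alpha+2\delta_n+4x .
\]
Efficiency follows from Lemma~\ref{lem:lin}, since $B$ and $F$ are $o_P(1)$ and $H=O_P(1)$.
\end{proof}

\section{Proof of results in Section~\ref{sec:opt}}\label{app:opt}

\subsection{Proof of Theorem~\ref{thm:upper}}

In Steps 1 to 6, all constants depend only on $(\alpha,p,q,K)$, and $n$ exceeds such a constant. A quantity is \emph{negligible} if it is $O(e^{-cL})$ for some $c>0$. It is then smaller than every power of $1/n$. We write $\widetilde O(x)$ for $O(L^Cx)$. Note that $rL^C\to0$ and $rn^c\to\infty$ for all $C,c>0$.

\paragraph{Step 1. The seed.}
By H\"older's inequality,
\[
2\sigma^2=\E(\xi_1-\xi_2)^2\leq4K^{2/q}\sigma^2\,\Prob(\xi_1\neq\xi_2)^{1-2/q}.
\]
So each pair is untied with probability at least $c$, and there are $4L$ untied pairs outside a negligible event. Given the pattern of ties, the bits are independent and fair, by exchangeability within pairs.

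Fix the pilot and main samples. The values of $(U_1,\dots,U_4)$ for which $\CIopt_n$ covers a given point form a disjoint union of $O(n^2)$ boxes, because $G$ is monotone in $U_3$ for fixed $(J,J')$. The same holds for the event that an endpoint lies in a given interval. The grid probability of a box differs from its volume by at most $4\cdot2^{-L}$. Up to negligible errors, we may therefore take the $U_j$ to be independent uniforms on $(0,1)$, independent of the data.

\paragraph{Step 2. The pilot.}
Let $\bar q:=\min(q,4)$. By the von Bahr--Esseen inequality, the mean of $m$ centered i.i.d.\ variables with bounded moment of order $\bar q/2$ has $L^{\bar q/2}$ norm $O(m^{2/\bar q-1})$. Also $(\sum_i\|X_i\|^4)^{1/2}\leq(\sum_i\|X_i\|^{\bar q})^{2/\bar q}$. On one block we thus have $\E[B+F]=O(m^{2/\bar q-1})$ and $\E H^2=O(1)$.

By Lemma~\ref{lem:lin}, each block $j$ is \emph{accurate} with probability at least $0.9$, meaning that
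\[
\|S_j-\Id\|\leq r/4,\qquad\|\bh_j-\beta_0\|\leq L/(4\sqrt m),\qquad|\sh_j-\sigma|\leq r/4 .
\]
By Hoeffding's inequality, more than half of the blocks are accurate outside a negligible event. Accurate blocks agree with each other, so a block is selected. Some accurate block agrees with the selected one, whence
\begin{equation}\label{eq:pilot}
\|A-\Id\|=O(r),\qquad\|\bt-\beta_0\|=O(L^{7/2}/\sqrt n),\qquad s=\sigma+\eta_n+O(r).
\end{equation}
In particular $1/(2L)\leq s\leq C$. We now condition on a pilot satisfying \eqref{eq:pilot}. All bounds up to \eqref{eq:square} are uniform in $a\in[\alpha/2,\alpha]$, so they do not depend on $C_*$.

\paragraph{Step 3. The law of the inliers.}
By \eqref{eq:pilot}, an observation with $\|X\|\leq M/2$ and $\|X\eps\|\leq M/2$ is an inlier. Let $\mathcal O$ be the event that an observation is an outlier. Markov's and H\"older's inequalities give
\begin{equation}\label{eq:tails}
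\Prob(\mathcal O)=O(M^{-q}),\quad\E[\|X\eps\|1_{\mathcal O}]=O(M^{1-q}),\quad\E[(\|X\|^2+\xi^2)1_{\mathcal O}]=O(M^{2-q}).
\end{equation}
Write $\E^*$ for expectation given $\mathcal O^c$. Define $\beta^*$ by $\E^*[X(Y-X'\beta^*)]=0$, and put $R:=\Id-A\,\E^*[XX']$. By \eqref{eq:tails}, $\|R\|=O(r)$ and $\|\beta^*-\beta_0\|=O(M^{1-q})=o(n^{-1/2})$. The definition of $\beta^*$ gives
\begin{equation}\label{eq:ident}
A\,\E^*g=(\Id-R)(\beta^*-\bt),\qquad\E[X(Y-X'\beta^*)1_{\mathcal O}]=\beta_0-\beta^* .
\end{equation}
Set
\[
\lambda:=4k\,\Prob(\mathcal O)=\widetilde O(\kappa_n),\qquad d:=\sqrt{4k}\,u'(\beta_0-\beta^*)/s=\widetilde O(\kappa_n).
\]
Given the positions of the outliers, the observations of the main sample are independent, with law $P(\cdot\mid\mathcal O^c)$ or $P(\cdot\mid\mathcal O)$.

\paragraph{Step 4. $T_\ell$ is almost Gaussian.}
We show that, given these positions, for intervals $I$ of bounded length and $Z\sim\mathcal N(0,1)$,
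\begin{equation}\label{eq:gauss}
\Prob\big(\sqrt\ell\,(T_\ell-u'\beta^*)/s\in I\big)=\Prob(Z\in I)+O(e^{-cL}).
\end{equation}
Outside a negligible event, $J\leq\ell(1-L^{-2}/2)$ and $J'\leq L$, so that $J+J'(L+1)m\leq\ell$. We may thus assume an unlimited supply of inliers. The family $y$ is then a Poisson process, and we check the hypotheses of Lemma~\ref{lem:poisson}.

\emph{Points of the first kind.} Inliers satisfy $\|X\|\leq2M$ and $\|g\|\leq2M$, so these points are $O(L^{-19})$. In $g=X\eps-XX'(\bt-\beta_0)$, the last term has $L^2$ norm $O(M\|\bt-\beta_0\|)=O(L^{-16})$ under $\E^*$. Hence $\E^*\|g\|^2=O(1)$, and the expected sum of squares of these points is
\begin{equation}\label{eq:v}
\frac\ell\nu\,\frac{\E^*(u'Ag)^2}{s^2}=\frac1{1-L^{-2}}\Big(\frac{\sigma+O(L^{-16})}{\sigma+\eta_n+O(r)}\Big)^2\leq1-\frac cL .
\end{equation}

\emph{Points of the second kind.} For an inlier, the entries of $XX'$ are $O(M^2)$ and have variance $O(M^2)$. By Bernstein's inequality, with probability $1-O(Le^{-L})$,
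\begin{align*}
\max_{l\leq L}\|\Id-AS_{(l)}\|&\leq\|R\|+C\big(M\sqrt{L/m}+M^2L/m\big)=O(L^{-17}),\\
\|v_0\|&\leq C\big(\|\beta^*-\bt\|+\sqrt{L/m}+ML/m\big)=O(L^{7/2}/\sqrt n).
\end{align*}
On that event the point is $O(L^{-25/2})$, hence at most $L^{-12}$ in absolute value. The same bounds hold for the $L^2$ norms of $v_0$ and of each $\Id-AS_{(l)}$. Since the blocks are independent, the point has second moment $O(L^{-25})$.

Lemma~\ref{lem:poisson} therefore applies with $\varrho=O(Le^{-L})$. By independence of the blocks and \eqref{eq:ident},
\[
h=\frac{\sqrt\ell}s\,u'\sum_{l=0}^LR^lA\,\E^*g=\frac{\sqrt\ell}s\,u'(\Id-R^{L+1})(\beta^*-\bt).
\]
The term containing $R^{L+1}$ is negligible, and \eqref{eq:gauss} follows.

\paragraph{Step 5. The outliers estimate the bias.}
Given $N\in\{1,2\}$ and the positions of the outliers, $T_k$ and the $w_j$ are independent. The $w_j$ have a common mean $\bar w$, which does not depend on $N$ or on the positions. We claim that
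\begin{equation}\label{eq:marks}
|d-\lambda\bar w|\leq C\kappa_ns^{-q/2}.
\end{equation}
If $\lambda=0$, then $d=0$ and there is nothing to prove. Otherwise let $w^\circ$ be defined as $w_1^\circ$, but from a generic observation $(X,Y)$ independent of $\check\beta_1$. By \eqref{eq:ident}, $\E\check\beta_1=\beta^*+R(\bt-\beta^*)$. Using \eqref{eq:pilot}--\eqref{eq:ident},
\[
4k\,\E[w^\circ1_{\mathcal O}]=\frac{\sqrt{4k}}s\,u'A\big\{\beta_0-\beta^*-\E[XX'1_{\mathcal O}]R(\bt-\beta^*)\big\}=d+\widetilde O(r\kappa_n)=d+o(\kappa_n).
\]
It remains to bound the effect of the projection. Write $w^\circ=V_1-V_2$, where
\[
V_1:=\frac{u'AX\eps}{s\sqrt{4k}},\qquad V_2:=\frac{u'AXX'(\check\beta_1-\beta_0)}{s\sqrt{4k}} .
\]
As $w_{\max}\geq c$ and $q/2>1$, the projection changes $w^\circ$ by at most $C(|V_1|^q+|V_2|^{q/2})$.

The bound $\E|\xi|^q\leq K\sigma^q$ gives $\E|u'AX\eps|^q\leq C(\sigma+r)^q\leq Cs^q$, so $4k\,\E|V_1|^q\leq C\kappa_n$. Rosenthal's inequality, with $\|g\|\leq2\sqrt n$ and $\E^*\|g\|^2=O(1)$, gives $\E\|\check\beta_1-\E\check\beta_1\|^q=O(n^{-q/2})$. Also $\|\E\check\beta_1-\beta_0\|=o(n^{-1/2})$. Hence
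\[
4k\,\E|V_2|^{q/2}\leq Cn\,(ns)^{-q/2}\,\E\|X\|^q\leq C\kappa_ns^{-q/2}.
\]
Since $s\leq C$, this proves \eqref{eq:marks}.

\paragraph{Step 6. Coverage.}
We compute the coverage given $N$ from \eqref{eq:gauss}, omitting negligible terms. For $N=0$ it is
\[
\Phi(z_{a/2}+d)-\Phi(-z_{a/2}+d)=1-a-\chi d^2+O(|d|^3).
\]
For $N=1$, the first of the two intervals covers with probability
\[
\Phi(z_{3a/4}+d/2)-\Phi(-z_{a/4}+d/2)=1-a+\chi_1d/2+O(d^2),
\]
and the second with probability $1-a-\chi_1d/2+O(d^2)$. Averaging over $U_4$ and $w_1$ gives $1-a+2\chi\bar wd+O(d^2)$. For $N=2$ the coverage is $1-a-2\chi\bar w^2+O(|d|)$.

The events $N=0$, $N=1$, $N=2$ and $N\geq3$ have probabilities $1-O(\lambda)$, $\lambda+O(\lambda^2)$, $\lambda^2/2+O(\lambda^3+\lambda^2/n)$ and $O(\lambda^3)$. The coverage given the pilot is therefore
\begin{equation}\label{eq:square}
1-a-\chi\,(d-\lambda\bar w)^2+\widetilde O(\kappa_n^3+\kappa_n^2/n).
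\end{equation}
By \eqref{eq:marks}, it is within $C_1\kappa_n^2s^{-q}$ of $1-a$, for some constant $C_1$.

Take $C_*:=2^{q/2}(C_1+1)$. Then $\alpha-a=\widetilde O(\kappa_n^2)$, so $a\geq\alpha/2$ for large $n$. Since $1/2\leq u'Au\leq2$, the coverage given the pilot exceeds $1-\alpha$ by an amount between $\kappa_n^2s^{-q}$ and $C\kappa_n^2s^{-q}$. The lower margin is at least $c\kappa_n^2$, so it absorbs the negligible errors of Steps 1 and 2 once $n\geq n_*$, for a suitable $n_*$. As $s\geq(\sigma+\eta_n)/2$, both inequalities of the theorem follow for $n\geq n_*$. For $n<n_*$ the interval is $\R$, and it suffices to enlarge $C$.

\paragraph{Step 7. Efficiency.}
Fix $\theta$. Then $4k/n\to1$ and $\Prob(N=0)\to1$, while $s\to\sigma$ and $a\to\alpha$ in probability. So it suffices to show that $T_{4k}=u'\bh+o_P(n^{-1/2})$.

The sum of squares of the points of the first kind has mean tending to $1$ by \eqref{eq:v}, and variance $O(L^{-38})$. The points of the second kind have sum and sum of squares $o_P(1)$. Thus $1-\sum_jy_j^2=o_P(1)$, and Lemmas~\ref{lem:kernel} and~\ref{lem:poisson} give $G=\sum_jy_j+o_P(1)$.

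When $N=0$, the inliers are the original observations. Hence, up to $o_P(n^{-1/2})$, $T_{4k}$ equals
\[
u'\beta_0+\frac1\nu\sum_{i\leq J}u'AX_i\eps_i+u'\Big(\Id-\frac A\nu\sum_{i\leq J}X_iX_i'\Big)(\bt-\beta_0).
\]
The matrix in parentheses is $O_P(r)$, as in Step 2, so the last term is $o_P(n^{-1/2})$. The count $J$ is independent of the data, and $J/n\to1$, $\nu/n\to1$ and $A\to\Id$. So the middle term is $n^{-1}\sum_{i\leq n}\xi_i+o_P(n^{-1/2})$. Lemma~\ref{lem:lin} concludes the proof. \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:lower}}

We use three facts.

\smallskip
\noindent(a) Let $Z\sim\mathcal N(0,\Id_n)$ and $0\leq\phi\leq1$. The $l$-th derivative of $h\mapsto\E\phi(Z+hv)$ is at most $\sqrt{l!}\,\|v\|^l$ in absolute value. To see this, differentiate the Gaussian density and use that the $l$-th Hermite polynomial has norm $\sqrt{l!}$. Mixed derivatives are bounded by polarization. The bounds survive averaging over variables independent of $Z$, including any randomization.

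\smallskip
\noindent(b) If $b_j(t):=\Prob(\mathrm{Bin}(n,t/n)=j)$, then $\sum_j|b_j^{(l)}(t)|\leq2^l$. Indeed, each differentiation produces a difference of two shifted binomial laws, multiplied by a factor of at most one. By the chain rule, if $t/n$ is replaced by $t/(n+t)$, the sum is bounded by a constant depending only on $l$.

\smallskip
\noindent(c) Consider a model with $\beta_0=0$ and centered Gaussian errors given $X$, at which the interval is efficient. Shift the standardized errors by $hv$, where $v\in\R^n$ depends on the regressors and $\|v\|\leq C$. Let $\psi_{n,0}(h)$ be the resulting probability that the interval contains $0$. If $\sqrt n\,u'\bh/\sigma$ converges in law to $\mathcal N(\gamma h,1)$ under each such shift, then
\[
\psi_{n,0}''(0)\to-2\gamma^2z_{\alpha/2}\varphi(z_{\alpha/2}).
\]
Indeed, the likelihood ratio of the shift has a bounded second moment, so the $o_P$ terms in the definition of efficiency remain $o_P$. Thus $\psi_{n,0}(h)\to\Phi(z_{\alpha/2}+\gamma h)-\Phi(-z_{\alpha/2}+\gamma h)$ for every $h$. The third derivatives are bounded by (a), so the second derivatives converge too.

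\paragraph{Proof of (i).}
Let $\Gamma\geq1$, and let $\omega\sim\mathrm{Bernoulli}(t/n)$ be independent of $(X,\eps)$. Take
\[
e:=\varsigma\,\Gamma\sqrt n\,(\omega-t/n)\,\mathrm{sign}(u'\Sigma^{-1}X).
\]
Then $\E[e\mid X]=0$ and $\E[|e|^q\mid X]\leq2(\varsigma\Gamma)^qt/\kappa_n$. The model thus lies in $\mathcal V(\theta_0,\iota)$ for $0\leq t\leq t_n:=\frac12(\iota/(\varsigma\Gamma))^q\kappa_n$.

Given the $X_i$ and $\omega_i$, the parameter $t$ only shifts the standardized errors by $\Gamma tv$, where $v_i=-\mathrm{sign}(u'\Sigma^{-1}X_i)/\sqrt n$. Conditioning on $\sum_i\omega_i=j$, we can write the coverage as
\[
\Psi_n(t)=\sum_jb_j(t)\,\psi_{n,j}(\Gamma t),\qquad|\psi_{n,j}^{(l)}|\leq\sqrt{l!}.
\]
By (b), $|\Psi_n''(0)-\Gamma^2\psi_{n,0}''(0)|\leq4\Gamma+4$ and $|\Psi_n'''|\leq C\Gamma^3$. Fact (c) applies with $\gamma=-\varsigma\,\E|u'\Sigma^{-1}X|/\sigma\neq0$. We can therefore fix $\Gamma$, independently of the interval, so that $\Psi_n''\leq-1$ on $[0,t_n]$ for all large $n$. Then
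\[
4\,\Err(\mathcal V(\theta_0,\iota))\geq|\Psi_n(0)-2\Psi_n(t_n/2)+\Psi_n(t_n)|\geq t_n^2/4,
\]
which proves (i).

\paragraph{Proof of (ii).}
Let $(\mathbf e_j)$ be the canonical basis of $\R^p$. By invariance, assume $u=\mathbf e_1$. Take $\Gamma\geq1$ and $0<\sigma\leq1/\Gamma$, and put $x_0:=\sqrt{\Gamma\sigma}\leq1$.

In the \emph{base model} with coefficient $\beta$, $X$ is uniform on $\{\sqrt p\,\mathbf e_j:j\leq p\}$. Given $X$, the error $Y-X'\beta$ is centered Gaussian, with standard deviation $\sigma$ if $X=\sqrt p\,\mathbf e_1$ and $1$ otherwise. In this model $\Sigma=\Id$ and $\E\xi^2=\sigma^2$.

Now consider the following mixture. With probability $t/(n+t)$, the observation is $X=x_0\sqrt n(\mathbf e_1+\mathbf e_2)$ and $Y=0$. Otherwise it follows the base model with
\[
\beta=\big(w\,\mathbf e_2+t\,x_0^2\,w\,(\mathbf e_1+\mathbf e_2)\big)/\sqrt n .
\]
The normal equations of the mixture are solved by $\beta_0=w\,\mathbf e_2/\sqrt n$, so $u'\beta_0=0$. The error at the added point is $-x_0w$.

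Let $(t,w)$ range over the rectangle
\[
\mathcal R:=[0,\kappa_nx_0^{-q}]\times[0,\sigma/x_0].
\]
Uniformly on $\mathcal R$, as $n\to\infty$, we have $\Sigma\to\Id$, $\beta-\beta_0\to0$ and $\E\xi^2\geq\sigma^2-o(1)$. The added point contributes at most $2^{q/2}$ to $\E\|X\|^q$ and at most $2^{q/2}\sigma^q$ to $\E\|X\eps\|^q$. So, for some $K_0(p,q)$ and all $n$ large in terms of $\sigma$ and $\Gamma$, these mixtures lie in $\Theta_q(K_0)$. So does the base model.

Conditioning on the number $j$ of added points, the coverage is
\[
\Psi_n(t,w)=\sum_jb_j(t)\,\psi_{n,j}\big(\Gamma tw,\,(1+tx_0^2)w\big),
\]
where $\psi_{n,j}(h_1,h_2)$ corresponds to $\beta=(\sigma h_1\mathbf e_1+h_2\mathbf e_2)/\sqrt n$. This is a shift of the standardized errors of norm at most $\sqrt p\,\|h\|$. By (a) and (b), the fifth derivatives of $\Psi_n$ on $[0,1]^2$ are bounded in terms of $\Gamma$ and $p$ only. In the Taylor expansion at the origin, each factor $\Gamma$ comes with a factor $tw$. Hence
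\[
\partial_t^2\partial_w^2\Psi_n(0,0)=2\Gamma^2\,\partial_{h_1}^2\psi_{n,0}(0,0)+O(\Gamma),
\]
with a constant depending only on $p$. Fact (c) applies in the variable $h_1$ with $\gamma=1$.

Fix $\Gamma$ large, independently of $\sigma$. The sides of $\mathcal R$ are $\kappa_nx_0^{-q}$ and $\sqrt{\sigma/\Gamma}$. So, for every small $\sigma$ and then all large $n$, we have $\partial_t^2\partial_w^2\Psi_n\leq-1$ on $\mathcal R$. Taking a second difference in each variable gives
\[
16\,\Err(\Theta_q(K))\geq\big(\mathrm{area}(\mathcal R)/4\big)^2=\Gamma^{-q-1}\sigma^{1-q}\kappa_n^2/16 .
\]
Since $\sigma$ can be arbitrarily small, (ii) follows. \hfill$\Box$

\section{Additional lemmas}\label{app:lemmas}

Here $f_y$ is the function defined in \eqref{eq:kernel}, all constants are absolute, and $L$ is large.

\begin{lemma}\label{lem:kernel}
Let $\mu:=\sum_jy_j$ and $\tau^2:=1-\sum_jy_j^2$. If $\tau^2\geq L^{-2}$ and $\max_j|y_j|\leq L^{-12}$, then
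\[
\int f_y^-\leq Ce^{-L^2/2}\qquad\text{and}\qquad\int|\tau f_y(\mu+\tau x)-\varphi(x)|\,dx\leq CL^{-3}.
\]
\end{lemma}

\begin{proof}
Let $f(x):=\tau f_y(\mu+\tau x)$. Take $\zeta=b+it$ with $|b|\leq L$, and put $\zeta_j:=\zeta y_j/\tau$. By \eqref{eq:kernel},
\[
\widehat f(\zeta):=\int e^{\zeta x}f(x)\,dx=e^{\zeta^2/(2\tau^2)}\prod_j(1+\zeta_j)e^{-\zeta_j}.
\]
If $|t|\leq2L^2$, then $|\zeta|\leq3L^2$ and $\sum_j|\zeta_j|^3\leq27L^{-3}$. Expanding the logarithms gives $\widehat f(\zeta)=e^{\zeta^2/2}(1+O(L^{-3}))$.

For all $t$, the inequality $|1+\zeta_j|^2\leq\exp(2\,\mathrm{Re}\,\zeta_j+|\zeta_j|^2)$ gives
\[
|\widehat f(\zeta)|\leq\exp\Big(\frac{b^2-t^2+(b^2+t^2)(1-\tau^2)}{2\tau^2}\Big)\leq e^{L^4-t^2/2}.
\]
We use this bound for $|t|>2L^2$. Together, the two bounds yield $\int|\widehat f(b+it)-e^{(b+it)^2/2}|\,dt\leq CL^{-3}e^{b^2/2}$. By Fourier inversion,
\[
|f(x)-\varphi(x)|\leq CL^{-3}e^{b^2/2-bx}.
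\]
For $|x|\leq L$, take $b=x$. This gives $|f-\varphi|\leq CL^{-3}\varphi$, so $f>0$ on $[-L,L]$. For $|x|>L$, take $b=L\,\mathrm{sign}(x)$. This gives $\int_{|x|>L}|f-\varphi|\leq Ce^{-L^2/2}$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $y$ be a Poisson process on $\R$ whose finite intensity measure $\Lambda$ satisfies
\[
v:=\int x^2\,d\Lambda(x)\leq1-2L^{-2},\qquad\Lambda(\{|x|>L^{-12}\})\leq\varrho\leq1 .
\]
Then the hypotheses of Lemma~\ref{lem:kernel} hold with probability at least $1-\varrho-e^{1-L}$. Let $h:=\int x\,d\Lambda(x)$, and let $G$ have density $f_y^+/\int f_y^+$ given $y$. For every interval $I$ of finite length $|I|$,
\[
\Big|\Prob(G\in I)-\int_I\varphi(x-h)\,dx\Big|\leq C\sqrt{(1+L|I|)(\varrho+e^{-L})}.
\]
\end{lemma}

\begin{proof}
We use the identity $\E\prod_j(1+\phi(y_j))=\exp\int\phi\,d\Lambda$, valid for $\Lambda$-integrable $\phi$.

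Let $V$ be the sum of $y_j^2$ over the points with $|y_j|\leq L^{-12}$. The identity gives $\E e^{L^3V}\leq e^{L^3v+1}$, so $\Prob(V>1-L^{-2})\leq e^{1-L}$. There is no other point with probability at least $1-\varrho$. This proves the first claim. Call the corresponding event $\mathcal E$.

The identity also gives $\E\prod_j(1+ity_j)=e^{ith}$ and $\E\prod_j|1+ity_j|^2=e^{vt^2}$. As $v<1$, Fubini's theorem applies to the Fourier inversion of \eqref{eq:kernel}, and $\E f_y(x)=\varphi(x-h)$. By Plancherel's theorem,
\[
\E\int f_y^2=\frac1{2\pi}\int e^{-(1-v)t^2}\,dt\leq L .
\]
Since $\int f_y=1$, the $L^1$ distance between $f_y$ and $f_y^+/\int f_y^+$ is at most $2\int f_y^-$. Apply Lemma~\ref{lem:kernel} on $\mathcal E$ and the Cauchy--Schwarz inequality on $\mathcal E^c$. This gives
\[
\Big|\Prob(G\in I)-\E\int_If_y\Big|\leq Ce^{-L^2/2}+\Prob(\mathcal E^c)+\sqrt{L\,|I|\,\Prob(\mathcal E^c)},
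\]
and the second claim follows.
\end{proof}

\end{document}
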